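\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wor}{\mathrm{wor}}
\newcommand{\KB}{\mathrm{KB}}
\newcommand{\Zo}{\mathrm{Z}}
\newcommand{\rIm}{\operatorname{Im}}

\title{How good can a window be?\\ ---sharp bounds on the worst-case error of the nonuniform fast Fourier transform---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonuniform fast Fourier transform combines an FFT, upsampled by a factor $\sigma>1$, with a window covering $w$ grid points. For the usual values of $\sigma$, the best known error bounds decay like $\exp(-\pi w\sqrt{1-1/\sigma})$. This rate is associated with the Kaiser--Bessel, prolate and exponential-of-semicircle windows, and it has been suggested that it is optimal. We determine the optimal rate. The smallest worst-case error over all windows and all deconvolution factors is $\re^{-\gamma(\sigma)w}$, up to a constant factor depending only on $\sigma$. The exponent $\gamma(\sigma)$ is given by an explicit integral and exceeds $\pi\sqrt{1-1/\sigma}$ for every $\sigma>1$. For the standard choice $\sigma=2$ it equals $\pi^2/4$ instead of $\pi/\sqrt2$. Our lower bound is a product with one factor for each zero of the Fourier transform of the window, and it also shows that the Kaiser--Bessel and prolate windows are sub-optimal by an exponential factor. The matching upper bound is attained by windows built from extremal rational functions. The same optimal rate holds in every dimension.
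\end{abstract}

\noindent\textbf{Key words.} nonuniform fast Fourier transform, window function, worst-case error, lower bound, Green function, Zolotarev problem

\smallskip
\noindent\textbf{AMS subject classifications.} 65T50, 65D05, 41A20, 30C85

\section{Introduction}\label{sec:intro}

Evaluating Fourier sums at scattered points is a basic task of scientific computing. It arises in magnetic resonance imaging, in radio interferometry and in particle simulation. The standard tool is the nonuniform fast Fourier transform (NUFFT) \cite{DR93,Bey95,Ste98,BMK19}. It performs one FFT on a fine grid and then passes between the grid and the scattered points by means of a compactly supported window. In $d$ dimensions a window of width $w$ costs $w^d$ operations per point, so one wants to know how narrow it can be for a given accuracy.

To state the problem, fix an upsampling factor $\sigma>1$ and put
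\[
a=\pi/\sigma,\qquad B=[-a,a],\qquad \Xi_N=\{2\pi k/(\sigma N): k\in\ZZ,\ -N/2\le k<N/2\}\subset B .
\]
We wish to evaluate $f(x)=\sum_{\xi\in\Xi_N}f_\xi\re^{\ri\xi x}$ at arbitrary real $x$. A \emph{window of width} $w\in\mathbb N$ is a bounded Borel function $\phi\colon\RR\to\CC$ that vanishes outside $[-w/2,w/2]$. Given a window and \emph{deconvolution factors} $p\colon\Xi_N\to\CC$, the NUFFT returns
\begin{equation}\label{eq:nufft}
\sum_{j\in\ZZ}\phi(j-x)\sum_{\xi\in\Xi_N}p(\xi)f_\xi\,\re^{\ri\xi j}.
\end{equation}
When $\sigma N$ is an integer, the inner sums are given by one FFT of length $\sigma N$. Neither smoothness nor symmetry is required of $\phi$. Thus \eqref{eq:nufft} includes the methods that optimize the interpolation coefficients separately for each offset of $x$ from the grid.

The worst-case error over all $x$ and all inputs with $\sum|f_\xi|\le1$ is
\begin{equation}\label{eq:wce}
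e^{\wor}(\phi,p)=\sup_{x\in\RR}\ \sup_{\xi\in\Xi_N}\Bigl|1-p(\xi)\sum_{j\in\ZZ}\phi(j-x)\re^{\ri\xi(j-x)}\Bigr| .
\end{equation}
The same quantity governs the adjoint transform. The minimal worst-case error is
\[
e^{\wor}(w,N)=\inf_{\phi,\,p}e^{\wor}(\phi,p),
\]
where $\phi$ runs over all windows of width $w$. We also allow $N=\infty$, with $\Xi_\infty=B$.

Upper bounds on \eqref{eq:wce} have been studied for three decades. For the values of $\sigma$ used in practice, the best exponent known to us is
\[
\gamma_{\KB}(\sigma)=\pi\sqrt{1-1/\sigma},
\]
in the sense that the error is at most $\re^{-\gamma_{\KB}w}$ times a power of $w$. Fourmont \cite{Fou03} proved this for the Kaiser--Bessel window, and Potts and Tasche \cite{PT21} for several related windows. Barnett \cite{Bar21} obtained exponents arbitrarily close to $\gamma_{\KB}$ for the exponential-of-semicircle window of \cite{BMK19}. He connected both windows with the prolate spheroidal wave function, and suggested that the three share an optimal exponential rate. For large $\sigma$ this cannot be the whole truth, because B-splines give the exponent $\ln(2\sigma-1)$. Numerically optimized windows \cite{FS03,Jac09,YGTN20} also improve on the classical ones at fixed widths. However, we know of no proof that they change the exponent, and of no lower bound that identifies the best one.

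This paper settles the question by two results.
\begin{enumerate}
\item For every $\sigma>1$ there are constants $C$ and $N_0$ such that
\begin{equation}\label{eq:main}
\tfrac13\,\re^{-\gamma w}\le e^{\wor}(w,N)\le C\re^{-\gamma w}\qquad\text{for all $w\ge1$ and $N\ge N_0w^2$.}
\end{equation}
The exponent $\gamma=\gamma(\sigma)$ is given by
\begin{equation}\label{eq:gamma}
\frac1\gamma=\frac2\pi\int_0^1\sin(\pi s)\,\frac{J(s,a)}{J(s,\pi-a)}\rd s,\qquad
J(s,a)=\int_{-a}^{a}\frac{\cos((s-\frac12)t)}{\sqrt{\cos t-\cos a}}\rd t .
\end{equation}
\item We prove a sharper lower bound for individual windows, in terms of the zeros of their Fourier transforms. It implies that $\gamma(\sigma)>\gamma_{\KB}(\sigma)$ for every $\sigma>1$, and that the Kaiser--Bessel and prolate windows miss \eqref{eq:main} by an exponential factor.
\end{enumerate}
At $\sigma=2$ the two values of $J$ in \eqref{eq:gamma} coincide, so $\gamma(2)=\pi^2/4\approx2.47$, while $\gamma_{\KB}(2)\approx2.22$. As $\sigma\to1$, the exponent $\gamma$ decays only like $1/\ln(1/(\sigma-1))$, while $\gamma_{\KB}$ decays like $\sqrt{\sigma-1}$.

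Our sub-optimality argument is motivated by the work of Goda, Kazashi and Tanaka \cite{GKT24} on quadrature for functions analytic in a strip. Following Sugihara \cite{Sug97}, they bound the error from below through a product with one factor $|\tanh(\pi(x-\xi_i)/4d)|^2$ for each node $\xi_i$. They then use the actual spacing of the nodes, and a comparison of the logarithm of the product with an integral, to show that one popular rule is sharply analyzed and another is sub-optimal. Their factor is $\re^{-2G(x,\xi_i)}$, where $G$ is the Green function of the strip of half-width $d$. We use similar factors with the strip replaced by the plane slit along the aliased frequency bands, and the spacing of zeros gives the sub-optimality. A product of Green factors also appears in the proof of the upper bound in \eqref{eq:main}.

Several other ingredients have precedents. The number $\gamma$ is the modulus of a condenser, and such moduli govern Zolotarev's problem for rational functions by a theorem of Gonchar \cite{Gon69}. To avoid losing more than a constant, we adapt an argument of Christiansen, Simon and Zinchenko \cite{CSZ17} for Chebyshev polynomials; see \cite{ELY24} for rational functions with fixed poles. Our windows are differential operators applied to exponential B-splines, a form known in spline interpolation \cite{BTU01,DTU12}. The computation behind \eqref{eq:gamma} is the classical electrostatics of a periodic array of strips \cite{BIS73}.

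Section~\ref{sec:pre} relates the error to aliasing, computes the potential that we need, and proves the upper bound. Section~\ref{sec:lower} contains two general lower bounds. In Section~\ref{sec:appl} we deduce \eqref{eq:main}, extend it to several dimensions, and examine particular windows.

\section{Preliminaries}\label{sec:pre}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\sigma$ unless stated otherwise. We write
\[
b=2\pi-a,\qquad A=\bigcup_{m\in\ZZ\setminus\{0\}}(B+2\pi m),\qquad \Omega=\CC\setminus A .
\]
The set $A$ consists of the aliases of the band $B$. The real points of $\Omega$ form the central interval $(-b,b)\supset B$ and the \emph{gaps}
\[
\Gamma_m=(2\pi m+a,\ 2\pi(m+1)-a),\qquad m\ne0,-1 .
\]

\subsection{Aliasing}

The \emph{transform} of a window is $F(z)=\int\phi(t)\re^{\ri zt}\rd t$. It is entire and satisfies
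\begin{equation}\label{eq:type}
\sup_{z\in\CC}|F(z)|\,\re^{-w|\rIm z|/2}<\infty .
\end{equation}
The following consequence of the Poisson summation formula is standard.

\begin{proposition}\label{prop:alias}
Let $\phi$ be a window with transform $F$.
\begin{enumerate}
\item[(i)] If $E=e^{\wor}(\phi,p)<1$ for some $p$, then $F\not\equiv0$, and with $\delta=E/\sqrt{1-E^2}$ we have
\begin{equation}\label{eq:ratio}
|F(\xi+2\pi m)|\le\delta\,|F(\xi)|\qquad\text{for all $\xi\in\Xi_N$ and $m\in\ZZ\setminus\{0\}$.}
\end{equation}
\item[(ii)] If $\phi$ is continuous, $F(x)=O(x^{-2})$ on $\RR$, and $F$ has no zero in $B$, then
\[
e^{\wor}(\phi,1/F)\le\sup_{\xi\in B}\sum_{m\ne0}\frac{|F(\xi+2\pi m)|}{|F(\xi)|}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $\xi$, the sum over $j$ in \eqref{eq:wce} is a $1$-periodic function of $x$ whose Fourier coefficients are $F(\xi+2\pi m)$. Under the assumptions of (ii) it is continuous and its Fourier series converges absolutely. This gives (ii).

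For (i), let $S^2=\sum_{m\ne0}|F(\xi+2\pi m)|^2$. Parseval's identity gives
\[
E^2\ge|1-p(\xi)F(\xi)|^2+|p(\xi)|^2S^2 .
\]
Since $E<1$, we have $F(\xi)\ne0$. The minimum of the right-hand side over $p(\xi)$ is $S^2/(|F(\xi)|^2+S^2)$. Hence $S\le\delta|F(\xi)|$.
\end{proof}

\subsection{The Green function of the slit plane}

We use basic potential theory as in \cite{Ran95}. In particular, we use the extended maximum principle: if a subharmonic function on a plane domain with nonpolar boundary is bounded above, and has upper limit at most $0$ at every finite boundary point, then it is at most $0$.

Let $G(z,t)$ be the Green function of $\Omega$, normalized so that $G(z,t)+\ln|z-t|$ is smooth. It is positive, it is bounded away from its pole, and it tends to $0$ at every point of $A$. Let $\omega$ be the bounded continuous function on $\CC$ that is harmonic off $A\cup B$, equal to $1$ on $B$, and equal to $0$ on $A$. It satisfies $\omega(\bar z)=\omega(z)$. The maximum principle, applied to finite sums, gives
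\begin{equation}\label{eq:partition}
\sum_{m\in\ZZ}\omega(z-2\pi m)\le1\qquad(z\in\CC).
\end{equation}

\begin{lemma}\label{lem:explicit}
Let $\gamma$ be given by \eqref{eq:gamma}, and define
\[
\Lambda(z)=\int_0^1\frac{2\sin(\pi s)}{J(s,\pi-a)}\cos\bigl((s-\tfrac12)z\bigr)\rd s,\qquad
\mathrm d\mu(t)=\frac\gamma\pi\,\frac{\Lambda(t)}{\sqrt{\cos t-\cos a}}\rd t\quad(|t|<a).
\]
Then $\Lambda$ is entire and positive on $B$, $\mu$ is an even probability measure, and $\Delta(\gamma\omega)=-2\pi\mu$ in $\Omega$. Moreover, $\omega$ is H\"older continuous with exponent $1/2$, uniformly in the strip $|\rIm z|\le1$.
\end{lemma}

\begin{proof}
The function $J(s,\pi-a)$ is continuous and positive for $s\in[0,1]$, and it is invariant under $s\mapsto1-s$. Also $|(s-\frac12)t|<\pi/2$ for $t\in B$. The assertions on $\Lambda$ follow, and $\mu$ has mass one by \eqref{eq:gamma}.

For $0<s<1$ put $\Phi_s(z)=\sum_m\re^{2\pi\ri sm}\omega(z-2\pi m)$. On any given disc, all but finitely many of the functions $\omega(z-2\pi m)$ are subharmonic. So the tails of \eqref{eq:partition} are bounded by their area means, and the series converges locally uniformly. Thus $\Phi_s$ is bounded, continuous, even in $y=\rIm z$, harmonic off $A\cup B$, and equal to $\re^{2\pi\ri sm}$ on $B+2\pi m$. It satisfies $\Phi_s(z+2\pi)=\re^{2\pi\ri s}\Phi_s(z)$.

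The function $g=(\partial_x-\ri\partial_y)\Phi_s$ is holomorphic off $A\cup B$ and bounded for $|y|\ge1$. Since $\Phi_s$ is constant on each band and even in $y$, the reflection principle shows that $g$ has opposite boundary values on the two sides of a band. Reflection in the variable $\sqrt{z-z_0}$ gives $g=O(|z-z_0|^{-1/2})$ at an endpoint $z_0$.

Let $S(z)=\sqrt{\cos a-\cos z}$ be the branch on $\CC\setminus(A\cup B)$ that is positive on $(a,b)$. It also changes sign across each band, and $S(z+2\pi)=-S(z)$. Consequently $g(z)S(z)\re^{-\ri(s-1/2)z}$ extends to a $2\pi$-periodic entire function. This function is $O(\re^{(1/2+|s-1/2|)|y|})=o(\re^{|y|})$, so it is a constant $c_s$. Integrating $g=\partial_x\Phi_s$ over $(a,b)$ gives
\[
\re^{2\pi\ri s}-1=c_s\,\re^{\ri\pi(s-1/2)}J(s,\pi-a),\qquad\text{that is,}\qquad c_s=-\frac{2\sin(\pi s)}{J(s,\pi-a)} .
\]

Since $\omega=\int_0^1\Phi_s\rd s$ and $c_{1-s}=c_s$, we obtain
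\[
(\partial_x-\ri\partial_y)\,\omega=-\Lambda/S .
\]
The function $\Lambda$ is bounded for $|y|\le1$, which gives the H\"older estimate. On the upper side of $B$ we have $S=\ri\sqrt{\cos t-\cos a}$, so $\partial_y\omega(t+\ri0)=-\Lambda(t)/\sqrt{\cos t-\cos a}$. In $\Omega$, the distribution $\Delta\omega$ is the measure $2\partial_y\omega(t+\ri0)\rd t$ on $B$, which is $-2\pi\mu/\gamma$.
\end{proof}

\begin{lemma}\label{lem:green}
For every $\xi\in B$ we have
\begin{equation}\label{eq:green}
\int G(\xi,t)\rd\mu(t)=\gamma\qquad\text{and}\qquad\sum_{m\ne0,-1}\ \sup_{x\in\Gamma_m}G(\xi,x)\le C .
\end{equation}
\end{lemma}

\begin{proof}
The circle $|z|=\pi$ does not meet $A\cup B$. By compactness, $G(z,t)\le C\omega(z)$ on this circle for all $t\in B$. By the maximum principle the same holds for all $z\in\Omega$ with $|z|\ge\pi$. Hence $\int G(\cdot,t)\rd\mu(t)-\gamma\omega$ is bounded and tends to $0$ on $A$. It is harmonic in $\Omega$ by Lemma~\ref{lem:explicit}, so it vanishes. This proves the first claim.

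For the second, $\omega$ is subharmonic off $B$. If $x\in\Gamma_m$, the disc of radius $a$ about $x$ lies in the rectangle $R_m=[2\pi m,2\pi(m+1)]\times[-a,a]$, which does not meet $B$. So $\omega(x)\le(\pi a^2)^{-1}\iint_{R_m}\omega$. By \eqref{eq:partition}, the sum of these integrals over $m$ is at most $4\pi a$. It remains to use $G(\xi,x)\le C\omega(x)$.
\end{proof}

\subsection{Upper bounds---known and new results}

The known upper bounds are collected in Table~\ref{tab:summary}. Apart from B-splines, the classical windows make $|F|$ small on the whole set $|x|\ge b$. Proposition~\ref{prop:alias} asks for less: only ratios of values of $F$ at points congruent modulo $2\pi$ matter. In particular, a factor of $F$ with $2\pi$-periodic modulus has no effect on the error. This lets us turn any rational function into a window.

\begin{proposition}\label{prop:rational}
Let $w\ge3$, and let $r$ be a rational function of degree at most $w-2$ with $|r|\le1$ on $A$ and $|r|\ge L>0$ on $B$. Then there is a continuous window $\phi$ of width $w$, with transform $F$, such that for every $N$
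\[
e^{\wor}(\phi,1/F)\le\Bigl(\frac{a^2}{4\sin^2(a/2)}-1\Bigr)\frac1L .
\]
\end{proposition}

\begin{proof}
The function $r$ is finite on $A$ and at infinity. Write it in lowest terms as $r(z)=R(z)/\prod_{k=1}^n(z-t_k)$, with $\deg R\le n\le w-2$ and $t_k\notin A$. Define
\begin{equation}\label{eq:F}
F(z)=\frac{\sin^2(z/2)}{z^2}\,R(z)\prod_{k=1}^n\frac{\sin((z-t_k)/2)}{z-t_k}.
\end{equation}
This function is entire and is $O((1+|z|)^{-2}\re^{w|\rIm z|/2})$. By the Paley--Wiener theorem, it is the transform of a continuous window of width $w$. It has no zero in $B$, because $R$ has none and $0,t_1,\dots,t_n\notin A$.

The moduli of the sines in \eqref{eq:F} are $2\pi$-periodic. Therefore, for $m\neq 0$ and $\xi\in B\setminus\{0,t_1,\dots,t_n\}$,
\[
\frac{|F(\xi+2\pi m)|}{|F(\xi)|}=\frac{\xi^2}{(\xi+2\pi m)^2}\,\frac{|r(\xi+2\pi m)|}{|r(\xi)|}\le\frac{\xi^2}{(\xi+2\pi m)^2}\,\frac1L .
\]
The bound extends to all $\xi\in B$ by continuity. Now apply Proposition~\ref{prop:alias}(ii). We have $\sum_{m\in\ZZ}(\xi+2\pi m)^{-2}=1/(4\sin^2(\xi/2))$, and $\xi/\sin(\xi/2)$ increases on $(0,\pi]$, so the claim follows.
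\end{proof}

\begin{theorem}\label{thm:upper}
For every $n\ge1$ there is a rational function $r$ of degree $n$ with $|r|\le1$ on $A$ and $|r|\ge c\,\re^{\gamma n}$ on $B$. Consequently, $e^{\wor}(w,N)\le C\re^{-\gamma w}$ for all $w$ and $N$.
\end{theorem}

\begin{proof}
We first choose the poles so that a product of Green factors is large on $B$. We then choose the numerator so that $|r|$ is at least a constant times this product.

\emph{Step 1: the poles.} Define $t_1,\dots,t_n\in B$ by $\mu([t_k,a])=(k-\frac12)/n$. We claim that
\begin{equation}\label{eq:poles}
\sum_{k=1}^nG(\xi,t_k)\ge n\gamma-C\qquad(\xi\in B).
\end{equation}
Put $\tau(t)=\cos(\pi\mu([t,a]))$. By Lemma~\ref{lem:explicit}, the density of $\mu$ is $(a^2-t^2)^{-1/2}$ times a positive analytic function on $B$. Near $t=a$, the quantity $\mu([t,a])$ is thus $\sqrt{a-t}$ times a positive analytic function. So $\tau$ is analytic at $a$ and $\tau'(a)>0$. The same holds at $-a$ by symmetry. Hence $\tau$ is an analytic diffeomorphism of $B$ onto $[-1,1]$, and
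\[
H(\xi,t)=G(\xi,t)+\ln|\tau(\xi)-\tau(t)|
\]
is smooth on $B\times B$.

The map $\tau$ carries $\mu$ to the arcsine measure, and the points $t_k$ to the zeros of the Chebyshev polynomial of degree $n$. Therefore
\[
\int\ln|\tau(\xi)-\tau(t)|\rd\mu(t)=-\ln2,\qquad\sum_k\ln|\tau(\xi)-\tau(t_k)|\le-(n-1)\ln2 .
\]
Split $B$ into $n$ intervals of $\mu$-measure $1/n$. Each contains exactly one $t_k$. So $\sum_kH(\xi,t_k)$ differs from $n\int H(\xi,t)\rd\mu(t)$ by at most the total variation of $H(\xi,\cdot)$, which is at most $C$. By \eqref{eq:green} the integral equals $\gamma-\ln2$. This proves \eqref{eq:poles}.

\emph{Step 2: the numerator.} The set $A^*=\{1/x:x\in A\}\cup\{0\}$ is a compact subset of $[-1/b,1/b]$. On this interval $Q^*(v)=\prod_k(1-t_kv)$ is positive. Let $R^*$ be the real monic polynomial of degree $n$ that minimizes $\max_{A^*}|R^*/Q^*|$. Let $r(z)$ be $R^*(1/z)/Q^*(1/z)$ divided by this minimum. Then $r$ has degree at most $n$, and $|r|\le1$ on $A$.

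By the alternation theorem, there are points $v_0<\dots<v_n$ in $A^*$ at which $r(1/v)$ takes the values $\pm1$ alternately. Every $\lambda\in(-1,1)$ is thus taken by $r(1/v)$ in each of the $n$ intervals $(v_{i-1},v_i)$. It follows that $r$ has degree exactly $n$, with simple poles at $t_1,\dots,t_n$, and that $r=\lambda$ has no further solutions.

The reciprocal of a gap contains no $v_i$, so it meets at most one of these intervals. The reciprocal of $(-b,b)$ meets none. We conclude that
\begin{equation}\label{eq:once}
\text{the solutions of $r=\lambda$ in $\Omega$ lie in the gaps, with at most one in each gap.}
\end{equation}
In particular, $|r|\ge1$ on $B$.

\emph{Step 3: comparison with the product.} Let $\alpha$ be the arcsine probability measure on $[-1,1]$, and set
\[
h(z)=\ln2+\int\ln|r(z)-\lambda|\rd\alpha(\lambda)=\ln\bigl|r(z)+\sqrt{r(z)^2-1}\bigr|,
\]
where the branch is chosen so that $h\ge0$. On $B$ we have $h\le\ln(2|r|)$. In $\Omega$,
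\[
\Delta h=2\pi\Bigl(\rho-\sum_k\delta_{t_k}\Bigr),\qquad\rho=\int\sum_{z\in\Omega:\ r(z)=\lambda}\delta_z\rd\alpha(\lambda).
\]
The measure $\rho$ has mass at most $n$. By \eqref{eq:once} it is carried by the gaps, and $\rho(\Gamma_m)\le1$ for each $m$.

The function $h+\int G(\cdot,x)\rd\rho(x)-\sum_kG(\cdot,t_k)$ is harmonic in $\Omega$. It is at least $-\sum_kG(\cdot,t_k)$, so it is bounded below and has nonnegative lower limits on $A$. By the maximum principle it is nonnegative. For $\xi\in B$, we now obtain from \eqref{eq:green} and \eqref{eq:poles}
\[
\ln(2|r(\xi)|)\ge\sum_kG(\xi,t_k)-\sum_{m\ne0,-1}\sup_{x\in\Gamma_m}G(\xi,x)\ge n\gamma-C .
\]
This proves the first assertion. The second follows from Proposition~\ref{prop:rational} with $n=w-2$. For $w\le2$ it is trivial, since $p=0$ gives error $1$.
\end{proof}

The window constructed here is real and even. Indeed, the $t_k$ are symmetric about $0$, so $Q^*$ is even. By uniqueness, $R^*$ has the parity of $n$. The numerator $R$ in \eqref{eq:F} is then even, and so is $F$.

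\section{Main results I---general lower bounds}\label{sec:lower}

We now show that no window does better, by comparing an arbitrary transform with a continuous analogue of the product \eqref{eq:F}. Define
\begin{equation}\label{eq:u}
u(z)=P(z)+\gamma\omega(z),\qquad P(z)=\int\ln\Bigl|\sin\frac{z-t}2\Bigr|\rd\mu(t).
\end{equation}
The function $P$ plays the role of the sines in \eqref{eq:F}, and $\gamma\omega$ that of the rational function.

\begin{lemma}\label{lem:u}
The function $u$ is continuous on $\CC$ and harmonic in $\Omega$, and $u(z)-|\rIm z|/2$ is bounded. It is H\"older continuous with exponent $1/2$, uniformly in $|\rIm z|\le1$. Moreover,
\begin{equation}\label{eq:jump}
u(\xi+2\pi m)=u(\xi)-\gamma\qquad(\xi\in B,\ m\ne0).
\end{equation}
\end{lemma}

\begin{proof}
The density of $\mu$ lies in $L^{3/2}$, so $P$ is continuous. It is $2\pi$-periodic, and $P(z)-|\rIm z|/2\to-\ln2$ uniformly as $|\rIm z|\to\infty$. In $\Omega$ we have $\Delta P=2\pi\mu$, so $u$ is harmonic there by Lemma~\ref{lem:explicit}. Identity \eqref{eq:jump} follows from the periodicity of $P$ and the values of $\omega$ on $A$ and $B$.

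The rectangle $[-\pi,\pi]\times[-1,1]$ lies in $\Omega$, so $P=u-\gamma\omega$ is H\"older continuous with exponent $1/2$ on it. By periodicity the same is true in the whole strip, and hence it is true for $u$.
\end{proof}

The first lower bound charges a factor $\re^{G}>1$ for every zero that lies off the aliased bands.

\begin{theorem}\label{thm:product}
There is a constant $N_0=N_0(\sigma)$ with the following property. Let $w\ge1$ and $N_0w^2\le N\le\infty$. Let $F\not\equiv0$ be an entire function that satisfies \eqref{eq:type}, and that satisfies \eqref{eq:ratio} with some $\delta\ge0$. If $\zeta_1,\dots,\zeta_l$, with $l\ge0$, are distinct zeros of $F$ in $\Omega$, then
\begin{equation}\label{eq:product}
\delta\ge\frac12\,\re^{-\gamma w}\,\min_{\xi\in B}\prod_{i=1}^l\re^{G(\xi,\zeta_i)} .
\end{equation}
\end{theorem}

\begin{proof}
Put $Y=|F|\re^{-wu}$ and $M=\sup_AY$. By \eqref{eq:type} and Lemma~\ref{lem:u}, the function $Y$ is continuous and bounded on $\CC$. Since $F$ cannot vanish on an interval, $0<M<\infty$.

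The function $\ln Y+\sum_iG(\cdot,\zeta_i)$ is subharmonic in $\Omega$, because the zeros of $F$ cancel the logarithmic poles. It is bounded above, and its upper limit at every point of $A$ is at most $\ln M$. The maximum principle gives
\begin{equation}\label{eq:majorant}
Y(z)\le M\prod_{i=1}^l\re^{-G(z,\zeta_i)}\qquad(z\in\Omega).
\end{equation}
For $\xi\in\Xi_N$ and $m\ne0$, combine \eqref{eq:ratio}, \eqref{eq:jump} and \eqref{eq:majorant} to get
\begin{equation}\label{eq:chain}
Y(\xi+2\pi m)\le\delta\,\re^{\gamma w}Y(\xi)\le\delta\,\re^{\gamma w}M\max_{\xi'\in B}\prod_{i=1}^l\re^{-G(\xi',\zeta_i)} .
\end{equation}
If $N=\infty$, the supremum of the left-hand side is $M$. This proves \eqref{eq:product}, even without the factor $1/2$.

For finite $N$, it suffices to show that this supremum is at least $M/2$. By \eqref{eq:majorant} we have $|F|\le M\re^{wu}$ on $\CC$. By the H\"older estimate, $wu$ varies by at most $C$ on any disc of radius $w^{-2}$ with real center. Cauchy's estimate therefore gives
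\[
|F'(x)|\le Cw^2M\re^{wu(x)}\qquad(x\in\RR).
\]
If $x,x'$ are real and $|x-x'|\le\theta w^{-2}$ with $\theta\le1$, it follows that
\[
Y(x')\ge\re^{-C\sqrt\theta}\,Y(x)-C\theta M .
\]
Choose $x\in A$ with $Y(x)\ge3M/4$. There is a point $x'=\xi+2\pi m$, with $\xi\in\Xi_N$ and $m\ne0$, such that $|x-x'|\le2\pi/(\sigma N)$. So we may take $\theta=2\pi/(\sigma N_0)$. For $N_0$ large enough this yields $Y(x')\ge M/2$.
\end{proof}

For the classical windows, the zeros of the transform do not avoid the gaps. The second lower bound needs only an estimate of their spacing.

\begin{theorem}\label{thm:spacing}
For every $\kappa>0$ there are $\eta\in(0,\gamma)$ and $c>0$, depending only on $\sigma$ and $\kappa$, with the following property. Let $w$, $N$, $F$ and $\delta$ be as in Theorem~\ref{thm:product}. If every closed interval of length $2\pi/w$ in $(\kappa,\infty)$ contains a zero of $F$, then
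\[
\delta\ge c\,\re^{-(\gamma-\eta)w}.
\]
\end{theorem}

\begin{proof}
Fix a compact interval $I$ of length $\ell>0$ inside one of the gaps contained in $(\kappa,\infty)$. It contains at least $\ell w/(2\pi)-1$ distinct zeros of $F$. The Green function is continuous and positive on $B\times I$. So we can choose $g>0$ with $G\ge g$ there and $g\ell/(2\pi)<\gamma$. Theorem~\ref{thm:product} now gives the claim, with $\eta=g\ell/(2\pi)$ and $c=\re^{-g}/2$.
\end{proof}

\section{Main results II---applications to various windows}\label{sec:appl}

Table~\ref{tab:summary} compares the exponents. The last row is optimal, and the row above it comes from a completely explicit window. The decimal values are numerical evaluations of the formulas and play no part in the proofs.

\begin{table}[ht]
\centering
\caption{Exponents $\beta$ in upper bounds of the form $\re^{-\beta w}$ times a power of $w$. In the last two rows no power of $w$ is needed. The exponent $\gamma_{\Zo}$ is defined in \eqref{eq:gammaZ}.}\label{tab:summary}
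\smallskip
\begin{tabular}{l|c|c|c|l}
window & exponent & $\sigma=5/4$ & $\sigma=2$ & source\\ \hline
Gaussian & $\pi(\sigma-1)/(2\sigma-1)$ & 0.52 & 1.05 & \cite{DR93,Ste98}\\
B-spline & $\ln(2\sigma-1)$ & 0.41 & 1.10 & \cite{Bey95,Ste98}\\
Kaiser--Bessel & $\gamma_{\KB}$ & 1.40 & 2.22 & \cite{Fou03,PT21}\\
Zolotarev & $\gamma_{\Zo}$ & 1.65 & 2.46 & Corollary~\ref{cor:zolotarev}\\
optimal & $\gamma$ & 1.65 & $\pi^2/4\approx2.47$ & Corollary~\ref{cor:optimal}\\ \hline
\end{tabular}
\end{table}

\subsection{Optimal windows}

\begin{corollary}\label{cor:optimal}
For every $\sigma>1$, the bounds \eqref{eq:main} hold, including for $N=\infty$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, take any $\phi$ and $p$ with $E=e^{\wor}(\phi,p)<1$, and let $\delta=E/\sqrt{1-E^2}$. Then
\begin{equation}\label{eq:Edelta}
E=\frac{\delta}{\sqrt{1+\delta^2}}\ge\frac{\min\{1,\delta\}}{\sqrt2}.
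\end{equation}
Proposition~\ref{prop:alias}(i) and Theorem~\ref{thm:product} with $l=0$ give $\delta\ge\frac12\re^{-\gamma w}$. Hence $E\ge\re^{-\gamma w}/(2\sqrt2)$.
\end{proof}

Some lower bound on $N$ is necessary, since for $N\le w$ all frequencies can be interpolated exactly. Note also that the proof of Proposition~\ref{prop:alias}(i) uses only the mean square over $x$. So \eqref{eq:main} remains true if the supremum over $x$ in \eqref{eq:wce} is replaced by the root mean square.

In $d$ dimensions, define $e_d^{\wor}(w,N)$ in the same way. Now $x\in\RR^d$, $j\in\ZZ^d$ and $\xi\in\Xi_N^d$, and the window vanishes outside $[-w/2,w/2]^d$. Neither $\phi$ nor $p$ has to be a tensor product.

\begin{corollary}\label{cor:dim}
For all $d\ge1$, $w\ge1$ and $N\ge N_0w^2$,
\[
\tfrac13\,\re^{-\gamma w}\le e_d^{\wor}(w,N)\le C2^d\,\re^{-\gamma w}.
\]
\end{corollary}

\begin{proof}
Take $x_2=\dots=x_d=0$ and $\xi_2=\dots=\xi_d=0$. What remains is a one-dimensional method with the window $t\mapsto\sum_{j'\in\ZZ^{d-1}}\phi(t,j')$, so the lower bound follows from Corollary~\ref{cor:optimal}. Conversely, the tensor power of a one-dimensional method with error $E\le1$ has error at most $(1+E)^d-1\le2^dE$.
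\end{proof}

\begin{remark}\label{rem:limit}
Let $\sigma\to1$, so that $a\to\pi$, and put $L=\ln(1/(\pi-a))$. Uniformly in $s$, we have $J(s,\pi-a)=\pi\sqrt2+O((\pi-a)^2)$ and
\[
\cos((s-\tfrac12)t)=\sin(\pi s)+O(\pi-|t|).
\]
The integral $J(\frac12,a)$ is a complete elliptic integral and equals $2\sqrt2L+O(1)$. It follows that $J(s,a)=2\sqrt2\sin(\pi s)L+O(1)$, and \eqref{eq:gamma} gives
\[
\frac1{\gamma(\sigma)}=\frac2{\pi^2}\ln\frac1{\sigma-1}+O(1).
\]
Thus, at high accuracy, the width needed per digit grows only logarithmically as the upsampling is removed. The Kaiser--Bessel bound asks for a width of order $(\sigma-1)^{-1/2}$ per digit.
\end{remark}

\subsection{Zolotarev windows}

The window of Theorem~\ref{thm:upper} requires the solution of a linear Chebyshev problem. An explicit substitute is obtained by enlarging $A$ to the single arc $\{x\in\RR:|x|\ge b\}\cup\{\infty\}$. The complement of this arc and $B$ is conformally equivalent to the annulus $1<|z|<\re^{\gamma_{\Zo}}$, where
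\begin{equation}\label{eq:gammaZ}
\gamma_{\Zo}=\frac\pi2\,\frac{K(\sqrt{1-k^2})}{K(k)},\qquad k=\frac ab=\frac1{2\sigma-1},
\end{equation}
and $K(k)$ is the complete elliptic integral of the first kind with modulus $k$.

We use the following form of Zolotarev's theorem; see \cite[Section~3]{BT17}. Suppose that two disjoint closed arcs of the extended real line have a complement conformally equivalent to $1<|z|<\re^{\beta}$. Then for each $n\ge1$ there is a rational function of degree $n$ whose modulus is at most $1$ on the first arc and at least $\re^{n\beta}/4$ on the second. Its zeros and poles are given by Jacobi elliptic functions. Inserting this function, with $n=w-2$, into Proposition~\ref{prop:rational} gives the next result.

\begin{corollary}\label{cor:zolotarev}
For $w\ge3$, the window defined by \eqref{eq:F} with Zolotarev's function satisfies, for every $N$,
\[
e^{\wor}(\phi,1/F)\le\Bigl(\frac{a^2}{\sin^2(a/2)}-4\Bigr)\re^{-\gamma_{\Zo}(w-2)}.
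\]
\end{corollary}

For $\sigma=2$ the prefactor is $\pi^2/2-4<1$, and $\gamma_{\Zo}\approx2.456$ is within half a percent of the optimal exponent. Corollaries~\ref{cor:optimal} and~\ref{cor:zolotarev} together also give $\gamma\ge\gamma_{\Zo}$. The ring domain above strictly contains the annulus $a<|z|<b$, so $\gamma_{\Zo}>\ln(2\sigma-1)$. Thus $\gamma$ exceeds the B-spline exponent for every $\sigma$.

\subsection{Kaiser--Bessel and prolate windows}

\begin{corollary}\label{cor:strict}
For every $\sigma>1$ we have $\gamma(\sigma)>\gamma_{\KB}(\sigma)$.
\end{corollary}

\begin{proof}
Consider $F(z)=\cosh(\frac w2\sqrt{b^2-z^2})$. It is entire, and it satisfies \eqref{eq:type} because $|\operatorname{Re}\sqrt{b^2-z^2}|\le b+|\rIm z|$. On $A$ we have $|F|\le1$. Since $\frac12\sqrt{b^2-a^2}=\gamma_{\KB}$, on $B$ we have $F\ge\cosh(\gamma_{\KB}w)$. So \eqref{eq:ratio} holds with $N=\infty$ and $\delta=2\re^{-\gamma_{\KB}w}$.

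The positive zeros of $F$ are $(b^2+(2l-1)^2\pi^2/w^2)^{1/2}$, $l\ge1$. The first lies within $\pi/w$ of $b$, and consecutive ones are at most $2\pi/w$ apart. Theorem~\ref{thm:spacing} with $\kappa=b$ gives $2\re^{-\gamma_{\KB}w}\ge c\,\re^{-(\gamma-\eta)w}$ for all $w$. Hence $\gamma\ge\gamma_{\KB}+\eta$.
\end{proof}

This compares the optimum with the known upper bound. To prove that the classical windows themselves are sub-optimal, we need a lower bound for them.

On $[-w/2,w/2]$, the Kaiser--Bessel window with parameter $\beta>0$ is $I_0(\beta\sqrt{1-(2t/w)^2})$. The prolate window is $\psi_\beta(2t/w)$, where $\psi_\beta$ is the prolate spheroidal wave function of order zero, index zero and bandwidth $\beta$. In both cases the usual choice is $\beta\approx bw/2$.

\begin{corollary}\label{cor:classical}
For every $\kappa>0$ there are $\eta,c>0$, depending only on $\sigma$ and $\kappa$, with the following property. Let $\phi$ be a Kaiser--Bessel or prolate window of width $w$ with $0<\beta\le\kappa w/2$, and let $N\ge N_0w^2$. Then, for all deconvolution factors $p$,
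\[
e^{\wor}(\phi,p)\ge c\,\re^{\eta w}\,e^{\wor}(w,N).
\]
\end{corollary}

\begin{proof}
We verify the hypothesis of Theorem~\ref{thm:spacing}. The transform of the Kaiser--Bessel window is
\[
F(z)=w\,\frac{\sinh\sqrt{\beta^2-(wz/2)^2}}{\sqrt{\beta^2-(wz/2)^2}} .
\]
Its positive zeros are $\frac2w\sqrt{\beta^2+\pi^2l^2}$, $l\ge1$. The first lies within $2\pi/w$ of $2\beta/w\le\kappa$, and consecutive ones are at most $2\pi/w$ apart.

The transform of the prolate window is a nonzero multiple of $\psi_\beta(wz/(2\beta))$. The entire function $\psi_\beta$ satisfies
\[
((x^2-1)\psi_\beta')'+(\beta^2x^2-\chi)\psi_\beta=0,
\]
where $\chi$ is the lowest eigenvalue of this equation on $[-1,1]$; see \cite{ORX13}. Testing the Rayleigh quotient with a constant gives $\chi\le\beta^2/3$. For $x>1$, the function $q=\sqrt{x^2-1}\,\psi_\beta$ satisfies
\[
q''+\Bigl(\frac{\beta^2x^2-\chi}{x^2-1}+\frac1{(x^2-1)^2}\Bigr)q=0,
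\]
and the coefficient of $q$ exceeds $\beta^2$. By Sturm's comparison theorem, $\psi_\beta$ has a zero in every closed interval of length $\pi/\beta$ in $(1,\infty)$. So the transform has a zero in every closed interval of length $2\pi/w$ in $(\kappa,\infty)$.

In both cases, Proposition~\ref{prop:alias}(i), Theorem~\ref{thm:spacing} and \eqref{eq:Edelta} give $e^{\wor}(\phi,p)\ge c\,\re^{-(\gamma-\eta)w}$. This bound is trivial if the error is at least $1$. Theorem~\ref{thm:upper} completes the proof.
\end{proof}

\begin{remark}
Like the upper bounds we have compared with, our results concern exact arithmetic. The deconvolution step amplifies rounding errors by an amount related to $\max_B|F|/\min_B|F|$, and we have not constrained this ratio. It may limit the practical use of Remark~\ref{rem:limit} when $\sigma$ is close to $1$. The lower bounds hold under any such constraint, but we have not determined the best exponent subject to it.
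\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Bar21} A. H. Barnett, Aliasing error of the $\exp(\beta\sqrt{1-z^2})$ kernel in the nonuniform fast Fourier transform, \emph{Appl. Comput. Harmon. Anal.}, 51 (2021), pp.~1--16.

\bibitem{BMK19} A. H. Barnett, J. Magland, and L. af Klinteberg, A parallel nonuniform fast Fourier transform library based on an ``exponential of semicircle'' kernel, \emph{SIAM J. Sci. Comput.}, 41 (2019), pp.~C479--C504.

\bibitem{BT17} B. Beckermann and A. Townsend, On the singular values of matrices with displacement structure, \emph{SIAM J. Matrix Anal. Appl.}, 38 (2017), pp.~1227--1248.

\bibitem{Bey95} G. Beylkin, On the fast Fourier transform of functions with singularities, \emph{Appl. Comput. Harmon. Anal.}, 2 (1995), pp.~363--381.

\bibitem{BIS73} K. Bl{\o}tekj{\ae}r, K. A. Ingebrigtsen, and H. Skeie, A method for analyzing waves in structures consisting of metal strips on dispersive media, \emph{IEEE Trans. Electron Devices}, 20 (1973), pp.~1133--1138.

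\bibitem{BTU01} T. Blu, P. Th\'evenaz, and M. Unser, MOMS: maximal-order interpolation of minimal support, \emph{IEEE Trans. Image Process.}, 10 (2001), pp.~1069--1080.

\bibitem{CSZ17} J. S. Christiansen, B. Simon, and M. Zinchenko, Asymptotics of Chebyshev polynomials, I: subsets of $\RR$, \emph{Invent. Math.}, 208 (2017), pp.~217--245.

\bibitem{DTU12} R. Delgado-Gonzalo, P. Th\'evenaz, and M. Unser, Exponential splines and minimal-support bases for curve representation, \emph{Comput. Aided Geom. Design}, 29 (2012), pp.~109--128.

\bibitem{DR93} A. Dutt and V. Rokhlin, Fast Fourier transforms for nonequispaced data, \emph{SIAM J. Sci. Comput.}, 14 (1993), pp.~1368--1393.

\bibitem{ELY24} B. Eichinger, M. Luki\'c, and G. Young, Asymptotics of Chebyshev rational functions with respect to subsets of the real line, \emph{Constr. Approx.}, 59 (2024).

\bibitem{FS03} J. A. Fessler and B. P. Sutton, Nonuniform fast Fourier transforms using min-max interpolation, \emph{IEEE Trans. Signal Process.}, 51 (2003), pp.~560--574.

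\bibitem{Fou03} K. Fourmont, Non-equispaced fast Fourier transforms with applications to tomography, \emph{J. Fourier Anal. Appl.}, 9 (2003), pp.~431--450.

\bibitem{GKT24} T. Goda, Y. Kazashi, and K. Tanaka, How sharp are error bounds? Lower bounds on quadrature worst-case errors for analytic functions, \emph{SIAM J. Numer. Anal.}, 62 (2024).

\bibitem{Gon69} A. A. Gonchar, Zolotarev problems connected with rational functions, \emph{Math. USSR-Sb.}, 7 (1969), pp.~623--635.

\bibitem{Jac09} M. Jacob, Optimized least-square nonuniform fast Fourier transform, \emph{IEEE Trans. Signal Process.}, 57 (2009), pp.~2165--2177.

\bibitem{ORX13} A. Osipov, V. Rokhlin, and H. Xiao, \emph{Prolate Spheroidal Wave Functions of Order Zero}, Springer, New York, 2013.

\bibitem{PT21} D. Potts and M. Tasche, Continuous window functions for NFFT, \emph{Adv. Comput. Math.}, 47 (2021), article 53.

\bibitem{Ran95} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

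\bibitem{Ste98} G. Steidl, A note on fast Fourier transforms for nonequispaced grids, \emph{Adv. Comput. Math.}, 9 (1998), pp.~337--352.

\bibitem{Sug97} M. Sugihara, Optimality of the double exponential formula---functional analysis approach, \emph{Numer. Math.}, 75 (1997), pp.~379--395.

\bibitem{YGTN20} H. Ye, S. F. Gull, S. M. Tan, and B. Nikolic, Optimal gridding and degridding in radio interferometry imaging, \emph{Mon. Not. R. Astron. Soc.}, 491 (2020), pp.~1146--1159.

\end{thebibliography}
\end{document}
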